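\documentclass[aps,prd,floatfix]{revtex4}
\usepackage{amsmath}

\begin{document}

\title{Extending the LHCb reach for bilinear R--parity violation with displaced higgsino decays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In supergravity with bilinear R--parity violation, the neutrino masses fix the decay length of the lightest neutralino. For a bino this length falls as the inverse square of the mass, which limits displaced vertex searches. We show that a higgsino, the lightest superparticle in the focus point region, remains displaced up to masses of 1 TeV at moderate $\tan\beta$. We obtain its decay length in closed form and derive an analytic lower bound on its LHCb acceptance. We use the background free selection that gave a reach of 250 GeV in the neutralino mass and 1.3 TeV in the gluino mass. With it, the LHCb reaches higgsino masses of 0.37, 0.71 and 0.96 TeV for 2, 50 and 300 fb$^{-1}$, in spectra with a 9 TeV gluino. With 300 fb$^{-1}$ it reaches 0.75 TeV in spectra with a 30 TeV gluino. The present ATLAS limit on higgsinos in this model is 0.44 TeV. Our results are parton level projections.
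\end{abstract}

\maketitle

\section{Introduction}

Bilinear R--parity violation (BRpV) generates neutrino masses with the fields of the minimal supersymmetric standard model alone~\cite{Hall,Hirsch}. The same couplings make the lightest supersymmetric particle (LSP) decay, so its lifetime is tied to the oscillation data~\cite{Porod,Properties}.

De Campos, \'Eboli, Magro and Restrepo~\cite{LHCb08} proposed to look for the resulting displaced vertices at the LHCb. In minimal supergravity (BRpV--mSUGRA) they found that 2 fb$^{-1}$ probes a bino LSP up to 250 GeV, corresponding to a 1.3 TeV gluino. The largest displaced vertex reach that we know of in that model is 430 GeV in the LSP mass, for 100 fb$^{-1}$ at ATLAS or CMS~\cite{LHC07,Hunt}. More recent results rely on prompt decays. ATLAS excludes BRpV higgsinos below 440 GeV~\cite{ATLAS23}. For a wino LSP, which does not occur in mSUGRA, Choudhury and Mondal obtain a limit of 565 GeV and project 950 GeV for the high luminosity LHC~\cite{Choudhury}. The recent ATLAS limits on long lived higgsinos~\cite{ATLAS26} assume trilinear couplings, with other final states and a free lifetime.

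Meanwhile, the Higgs mass has moved mSUGRA towards heavy spectra. For small $A_0$ the superparticles that can stay light are the higgsinos of the focus point region~\cite{Focus}. For $A_0=0$ this region fits the Higgs mass when $m_{1/2}\gtrsim7$ TeV at $\tan\beta=5$, and when $m_{1/2}=2.4$--$6.6$ TeV at $\tan\beta=20$~\cite{Ellis}.

In this work we show that the LHCb can test these spectra. The higgsino decays mostly into $W\tau$, with a decay length of a few hundred microns that falls only as the first power of its mass. With the cuts of Ref.~\cite{LHCb08}, the LSP mass reach grows from 0.25 to 0.37 TeV at equal luminosity. It becomes 0.96 TeV with the 300 fb$^{-1}$ foreseen for the upgraded detector~\cite{Upgrade}. For ATLAS and CMS we find 0.86 TeV with 100 fb$^{-1}$, twice the value of Ref.~\cite{LHC07}. Gluinos are not produced in our signal. The gluino masses that we quote identify the mSUGRA spectra being tested.

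The closest earlier study is by Bobrovskyi, Hajer and Rydbeck~\cite{BHR}, who computed higgsino decays in BRpV and proposed a displaced muon search. Their couplings are set by gravitino dark matter and are too small to explain neutrino masses, so their decay lengths are meters. Their width formulas also leave out the right--handed $\tau$ coupling that dominates here. The mixing behind this coupling is known~\cite{NP,BHR}, and ATLAS noted numerically that the $W\tau$ mode grows with $\tan\beta$~\cite{ATLAS23}. Our contributions are the decay length as a function of the neutrino mass together with its upper limit, the acceptance bound, and the reach that follows. No event simulation is used.

Section~\ref{model} contains the higgsino decay properties. Section~\ref{results} contains the acceptance bound, the reach and our conclusions.

\section{Model properties}
\label{model}

The model adds $\epsilon_i\widehat L_i\widehat H_u$ to the superpotential, together with the matching soft terms. The sneutrinos then acquire expectation values $v_i$. We rotate $\widehat H_d$ and $\widehat L_i$ to remove the $\epsilon_i$, and we take all scalars to be heavy except one doublet,
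\[
 H=(G^+,\phi)\,,\qquad \phi=v+(h+iG^0)/\sqrt2\,,\qquad v=174.1\ {\rm GeV}\,.
\]
The slepton doublets contain $H$ with amplitudes $a_i=\Lambda_i/(\mu v)$, where $\Lambda_i=\epsilon_iv_d+\mu v_i$. We write $s_\beta=\sin\beta$, $c_\beta=\cos\beta$ and $D=c_\beta\tilde H_d+a_iL_i$. In two--component notation the terms that we need are (compare Ref.~\cite{BHR})
\begin{align}
-{\cal L}\supset{}&\tfrac12M_1\tilde B^2+\tfrac12M_2\tilde W_3^2+M_2\tilde W^+\tilde W^-
 +\mu(\tilde H_u^+\tilde H_d^--\tilde H_u^0\tilde H_d^0)\nonumber\\
&+\tfrac1{\sqrt2}(g'\tilde B-g\tilde W_3)(s_\beta\phi^*\tilde H_u^0-\phi D^0)
 +g\phi\,\tilde W^+D^-+gs_\beta\phi^*\tilde W^-\tilde H_u^+\nonumber\\
&+G^+\Big[\tfrac1{\sqrt2}(g'\tilde B+g\tilde W_3)D^--g\tilde W^-D^0\Big]
 -\sum_i\frac{m_ia_i}{vc_\beta}\,(G^-\tilde H_d^0+\phi^*\tilde H_d^-)\,e_i^c+{\rm h.c.}
\label{lag}
\end{align}
The last term is the higgsino--slepton--lepton Yukawa coupling, and $m_i$ are the charged lepton masses.

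We take $0<\mu\le M_1/2$ and the mSUGRA ratio $M_1/M_2=\frac53\tan^2\theta_W\simeq\frac12$. We work at tree level and to leading order in $a_i$ and $m_Z/M_{1,2}$. Define
\begin{equation}
 d_1(x)=\frac{g'^2v^2}{2(M_1-x)}\,,\qquad d_2(x)=\frac{g^2v^2}{2(M_2-x)}\,,\qquad d=d_1+d_2\,,\qquad
 \Delta=d(0)=\frac{8m_W^2}{5M_2}\,,
\end{equation}
so that $d_1(0)=3\Delta/8$ and $d_2(0)=5\Delta/8$. Integrating out the gauginos gives the neutrino mass matrix $-\Delta\,a_ia_j$. As usual~\cite{Hirsch}, its nonzero eigenvalue is the atmospheric mass, and the solar mass arises from loops. Hence
\begin{equation}
 |a_i|^2=|U_{i3}|^2\,m_\nu/\Delta\,.
\label{ai}
\end{equation}
We use $m_\nu=0.050$ eV, $|U_{\tau3}|^2=1/2$ and $m_\tau=1.777$ GeV.

The LSP is $\chi=(\tilde H_u^0-\tilde H_d^0)/\sqrt2$, with mass $m\simeq\mu$. The gaugino rows of the eigenvalue equations give
\begin{equation}
 \tilde B\supset\frac{g'v}{\sqrt2}\left[\frac{a_i\nu_i}{M_1}-\frac{(s_\beta+c_\beta)\chi}{\sqrt2(M_1-m)}\right],\quad
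 \tilde W_3\supset-\frac{gv}{\sqrt2}\left[\frac{a_i\nu_i}{M_2}-\frac{(s_\beta+c_\beta)\chi}{\sqrt2(M_2-m)}\right],\quad
 \tilde W^-\supset-\frac{gv}{M_2}a_ie_i\,.
\end{equation}
Substituting into Eq.~(\ref{lag}) we find
\begin{equation}
 -{\cal L}\supset\sum_i\frac{a_i}{\sqrt2\,v}\,\chi\left[A_WG^+e_i+\frac{m_i}{c_\beta}G^-e_i^c
 +\frac{A_hh+iA_ZG^0}{\sqrt2}\,\nu_i\right]+{\rm h.c.},
\end{equation}
where
\begin{align}
 A_W&=(s_\beta+c_\beta)\,[d_2(m)-d_1(m)]-2c_\beta d_2(0)\,,\nonumber\\
 A_Z&=(s_\beta+c_\beta)\,d(m)-(s_\beta-c_\beta)\Delta\,,\label{amps}\\
 A_h&=(s_\beta+c_\beta)\,[d(m)+\Delta]\,.\nonumber
\end{align}
For a massless lepton, the Ward identity fixes each gauge boson coupling to be $m_V/m$ times the Goldstone coupling. A scalar coupling $y$ therefore contributes $|y|^2mf/(32\pi)$ to each of two conjugate channels. Here $f_{W,Z}=(1-r)^2(1+2r)$ and $f_h=(1-r)^2$, and $r$ is the squared ratio of the boson mass to $m$. Using Eq.~(\ref{ai}) and neglecting $m_e$ and $m_\mu$, the width is
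\begin{equation}
 \Gamma=\frac{m\,m_\nu}{32\pi v^2\Delta}\left[\left(\frac{m_\tau^2|U_{\tau3}|^2}{c_\beta^2}+A_W^2\right)f_W
 +\frac{A_Z^2}{2}f_Z+\frac{A_h^2}{2}f_h\right].
\label{width}
\end{equation}
We denote the decay length by $L=1/\Gamma$, and the share of the $f_W$ term by $B_W$. Numerically, $32\pi v^2/m_\nu=12.03$ m\,GeV$^2$.

The Yukawa term in Eq.~(\ref{width}) grows like $M_2$, whereas the other terms fall like $1/M_2$. Since $A_h\ge2\Delta$, the inequality between arithmetic and geometric means gives a limit that does not depend on the gaugino masses:
\begin{equation}
 L\le\frac{16\pi v^2c_\beta}{m\,m_\nu m_\tau|U_{\tau3}|\sqrt{2f_Wf_h}}
 \le3.8\ {\rm mm}\times c_\beta\,\frac{1\ {\rm TeV}}{m}\qquad(m\ge400\ {\rm GeV}).
\label{ceiling}
\end{equation}
The decays thus take place well inside the vertex detector. When the Yukawa term dominates,
\begin{equation}
 L\simeq0.20\ {\rm mm}\ \frac{1\ {\rm TeV}}{m}\ \frac{4\ {\rm TeV}}{M_2}\left(\frac{10}{\tan\beta}\right)^2 .
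\label{approx}
\end{equation}
For a heavy bino LSP, Eq.~(\ref{lag}) gives instead $\Gamma=3m_\nu M_1^2/(64\pi v^2)$. This means $L=0.13$ mm at 250 GeV, consistent with the numerical results of Ref.~\cite{LHCb08}, but only $8\ \mu$m at 1 TeV.

Our $A_Z$ agrees with Eq.~(2.12a) of Ref.~\cite{BHR}. Our $A_W$ differs from theirs in the sign of one term, and our $A_h$ has the additional term $\Delta$. These amplitudes make up at most 15\% of the width at the points used below. ATLAS~\cite{ATLAS23} quotes prompt decays, and a $W\tau$ fraction below 50\% at $\tan\beta=5$. Equation~(\ref{width}) gives a larger fraction for their mass splittings, and we have not traced this difference.

Our reference point is $\tan\beta=10$ and $M_2=4$ TeV. It has $m_{1/2}\approx5$ TeV, $m_{\tilde g}\simeq(\alpha_3/\alpha_2)M_2\approx9$ TeV and $\Delta=2.58$ GeV. We trade $m_0$ for $\mu$, which decreases to zero at the boundary of electroweak symmetry breaking~\cite{Ellis}. Table~\ref{tab} lists $L$ and $B_W$.

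Equation~(\ref{width}) omits three--body decays through sfermions, which we can estimate. The largest is mediated by a third generation squark of mass $\tilde m$, with the coupling $\lambda'=y_b\epsilon/\mu$. Its width is $\Gamma_3\simeq y_t^2\lambda'^2m^5/(2048\pi^3\tilde m^4)$. The solar mass $m_\odot\simeq3\lambda'^2m_b^2X_b/(8\pi^2\tilde m^2)$, with $X_b=|A_b-\mu\tan\beta|$, sets the size of $\lambda'$~\cite{Hall,Hirsch}. With $y_t^2=0.6$ and $m_b=2.35$ GeV,
\begin{equation}
 \frac1{\Gamma_3}\sim0.5\ {\rm mm}\left(\frac{1\ {\rm TeV}}{m}\right)^5\left(\frac{\tilde m}{10\ {\rm TeV}}\right)^2\frac{X_b}{10\ {\rm TeV}}\,.
\end{equation}
For $\tilde m\approx12$ TeV and $X_b\approx20$ TeV this is a 10\% correction at our largest mass, and it falls quickly with $m$. We neglect it.

We also need the mean number $n_1$ of LSPs in a higgsino pair event. An LSP is produced directly in half of the charged current events and in every $\tilde\chi_1^0\tilde\chi_2^0$ event. The $\tilde\chi_1^0\tilde\chi_2^0$ and $\tilde\chi_1^+\tilde\chi_1^-$ rates differ only through the interference of isospin and hypercharge exchange. This is at most $\frac23\tan^2\theta_W\simeq20\%$ of their sum, which is itself less than half of the total. Hence $n_1\ge0.45$ in general.

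At the reference point, cascades increase $n_1$. The chargino lies above the LSP by~\cite{BHR,TW}
\begin{equation}
 \Delta_+\simeq\frac{(s_\beta+c_\beta)^2}{2}\,d(m)-m_W^2\,\frac{\mu+M_2\sin2\beta}{M_2^2-\mu^2}+0.3\ {\rm GeV},
\end{equation}
which runs from 1.6 to 1.95 GeV over Table~\ref{tab}. Its width into $\chi e\nu$ is $G_F^2\Delta_+^5/(30\pi^3)$. Adding the muonic and hadronic modes gives at least four times this value~\cite{TW}, which exceeds $11\,\Gamma$ throughout the table. The R--parity violating width of the chargino is close to $\Gamma$, because the dominant last term of Eq.~(\ref{lag}) is $SU(2)$ invariant. More than 85\% of the charginos therefore end in $\chi$. The same holds for $\tilde\chi_2^0$, whose splitting is larger. We use $n_1=1.75$ at this point.

\section{Results and conclusions}
\label{results}

We adopt the selection of Ref.~\cite{LHCb08} at $\sqrt s=14$ TeV. A vertex must lie outside an ellipsoid with semi--axes $\delta_{xy}=20\ \mu$m and $\delta_z=500\ \mu$m around the collision point. Its tracks in $1.8<\eta<4.9$ must have an invariant mass above 20 GeV. Five such vertices define an observable signal.

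We count only a subset of them, namely $\chi\to W\ell$ ($\ell=e,\mu,\tau$) followed by $W\to q\bar q'$. We require both quarks to be in the acceptance and the transverse flight distance to exceed $\delta_{xy}$. The charged tracks of a hadronic $W$ typically have a mass near 50 GeV, so we take the mass cut as passed.

\medskip\noindent{\it Production.} Higgsinos couple vectorially to the electroweak bosons. Let $Q=2m\gamma$ and $Y$ be the mass and rapidity of the pair. Let $b$ and $\theta$ be the higgsino velocity and polar angle in the pair rest frame. We use leading order kinematics, neglect the recoil in the soft cascades, and make two approximations to the parton luminosity.

First, we treat it as a local power of $Q$. Then $\sigma\propto m^{-n}$ and
\begin{equation}
 d\sigma\propto\gamma^{-n-1}\,b\,(2-b^2\sin^2\theta)\,d\gamma\,d\cos\theta\,.
\label{prod}
\end{equation}
The cross sections in Table~\ref{tab} have slopes between 4.0 and 5.5, and we allow $3.6\le n\le6$.

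Second, we take $Y$ to be independent of $\gamma$ and uniform in
\begin{equation}
 |Y|<Y_0=\kappa\ln\frac{\sqrt s}{2.7\,m}\,,\qquad\kappa=0.6\,.
\label{plateau}
\end{equation}
Here $2.7\,m$ is the typical $Q$ in Eq.~(\ref{prod}). The value of $\kappa$ places the edge at the half height of the Drell--Yan plateau. To see this, take the representative shapes $xq\propto(1-x)^{3.5}$ and $x\bar q\propto x^{-0.4}(1-x)^{11}$. For $Q/\sqrt s=0.06$, 0.12 and 0.19, the distribution at $Y_0$ is then 0.55, 0.52 and 0.56 of its central value. We vary $\kappa$ below. Given Eqs.~(\ref{prod}) and (\ref{plateau}), each remaining step is an identity or a lower bound.

\medskip\noindent{\it Acceptance for a given LSP momentum.} A massless particle of momentum $k$ has $\eta>\eta_0=1.8$ when $k_z\cosh\eta_0-k_0\sinh\eta_0>0$. This expression is the product of $k$ with a unit spacelike vector. For a parent of mass $M$, define
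\begin{equation}
 \sinh\zeta=(p_z\cosh\eta_0-E\sinh\eta_0)/M\,.
\end{equation}
In the parent rest frame the expression becomes $k_0\sinh\zeta+\vec k\cdot\hat e\,\cosh\zeta$ for some unit vector $\hat e$. The condition is therefore $\hat k\cdot\hat e>-\tanh\zeta$. An isotropically emitted massless particle satisfies it with probability
\begin{equation}
 \rho=\tfrac12(1+\tanh\zeta)\,.
\label{rho}
\end{equation}

Now let the parent be the $W$. Its two daughters are back to back, so both are accepted when $|\hat k\cdot\hat e|<t\equiv\tanh\zeta_W$. For an unpolarized $W$ the probability is $\max(t,0)$.

The LSP is a Majorana particle. Its decay, summed over the two charges, is isotropic whatever its polarization. From here on $\zeta$ and $\rho$ refer to the LSP, and $r=m_W^2/m^2=e^{-2\omega}$. The $W$ has rapidity $\omega$ in the LSP frame, so $\sinh\zeta_W$ is uniform between $\sinh(\zeta-\omega)$ and $\sinh(\zeta+\omega)$. Averaging $\max(t,0)$ gives, for $|\zeta|<\omega$,
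\begin{equation}
 {\cal A}(\rho)=\frac{\cosh(\zeta+\omega)-1}{2\cosh\zeta\,\sinh\omega}
 =\frac{\big(\sqrt\rho-\sqrt{r(1-\rho)}\,\big)^2}{1-r}\,.
\label{acc}
\end{equation}
Outside this range, ${\cal A}=0$ for $\rho<r/(1+r)$ and ${\cal A}=2\rho-1$ for $\rho>1/(1+r)$. The three pieces join with continuous slope, and $-\sqrt{\rho(1-\rho)}$ is convex. Thus ${\cal A}$ is convex and nondecreasing, with ${\cal A}(0)=0$.

The $W$ polarization can only increase the acceptance. After symmetrizing over the two quarks, their distribution about the helicity axis is $1-\lambda P_2$. Here $P_2$ is the Legendre polynomial and $\lambda=(1-r)/(1+2r)>0$. For $t>0$ this adds $\frac12\lambda\,t(1-t^2)P_2(\cos\alpha)$ to the probability, where $\alpha$ is the angle between the helicity axis and $\hat e$. Evaluating $\sinh\zeta$ in the $W$ frame gives
\begin{equation}
 \cos\alpha=\frac{\sinh\zeta-\sinh\zeta_W\cosh\omega}{\cosh\zeta_W\sinh\omega}\,.
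\end{equation}
Put $x=1/\cosh\zeta_W$, so that $t(1-t^2)\,d\sinh\zeta_W=-dx$. For $-\omega<\zeta\le0$ the correction is then a positive multiple of $\int_{x_0}^1P_2(\cos\alpha)\,dx$, with $x_0=1/\cosh(\zeta+\omega)$. The ratio $|\cos\alpha|/t$ does not increase with $\zeta_W$, and $|\cos\alpha|=1$ at $x=x_0$. Therefore
\begin{equation}
 \cos^2\alpha\ge\frac{1-x^2}{1-x_0^2}\ge\frac{1-x}{1-x_0}\,.
\end{equation}
The mean of $\cos^2\alpha$ is at least $1/2$, so the integral is positive. For $\zeta\le-\omega$ nothing is accepted. For $\zeta>0$, the probability that both quarks are inside equals $2\rho-1$ plus the probability that both are outside. The latter is the previous problem with $\zeta\to-\zeta$. Hence ${\cal A}$ is a lower bound for every $\zeta$.

\medskip\noindent{\it Including the displacement.} The flight distance cut is passed with probability $w_T=\exp[-\delta_{xy}/(L\gamma b\sin\theta)]$. This factor is smallest for forward higgsinos, which have the largest acceptance, so the two cannot be averaged separately.

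We keep only the isotropic part of Eq.~(\ref{prod}), using $2-b^2\sin^2\theta\ge2-b^2$. With $J_k=\int_0^1z^k\sqrt{1-z^2}\,dz$ and $J_{n+1}/J_{n-1}=n/(n+3)$, the retained fraction of events and its mean inverse velocity are
\begin{equation}
 \frac32\,\frac{J_{n-1}+J_{n+1}}{2J_{n-1}+J_{n+1}}=\frac{2n+3}{2n+4}\ge0.91\,,\qquad
 \left\langle\frac1b\right\rangle=\frac{1/n+1/(n+2)}{J_{n-1}+J_{n+1}}\le2.30\,.
\label{moments}
\end{equation}
Convexity, ${\cal A}(0)=0$ and Jensen's inequality give, at fixed $Y$,
\begin{equation}
 \langle w_T{\cal A}(\rho)\rangle\ge\langle{\cal A}(w_T\rho)\rangle\ge{\cal A}(\langle w_T\rho\rangle)\,.
\label{jensen}
\end{equation}

In the pair rest frame, the cone $\eta>\eta_0$ covers a fraction $\rho_Y=1/(1+e^{2(\eta_0-Y)})$ of the sphere. For an LSP moving along $\hat p$, the aberration formula gives
\begin{equation}
 \rho=\int_{\rm cone}\frac{d\Omega_k}{4\pi}\,K\,,\qquad K=\frac1{\gamma^2(1-b\,\hat p\cdot\hat k)^2}\,.
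\end{equation}
We exchange the integrals over $\hat k$ and $\hat p$. At fixed $\hat k$, $K\,d\Omega_p/4\pi$ is a probability measure. Both $K$ and $1/\sin\theta$ are power series in a cosine with nonnegative coefficients, so their Legendre coefficients are nonnegative. By the addition theorem, the mean of $1/\sin\theta$ in this measure is $\sum_lc_lP_l(\hat k_z)$ with $c_l\ge0$. It is thus largest for $\hat k$ along the beam, where it equals
\begin{equation}
 \frac12\int_0^\pi\frac{d\theta}{\gamma^2(1-b\cos\theta)^2}=\frac{\pi\gamma}{2}\,.
\end{equation}
Applying Jensen's inequality to the exponential, first in $\hat p$ and then in $\gamma$, we obtain
\begin{equation}
 \langle w_T\rho\rangle\ge\rho_Y\exp\left[-\frac{\pi\delta_{xy}}{2L}\left\langle\frac1b\right\rangle\right]\ge w\,\rho_Y\,,
 \qquad w=e^{-3.65\,\delta_{xy}/L}\,.
\label{w}
\end{equation}

It remains to average over $Y$, and we keep only $Y>0$. For $Y<\eta_0$ the function ${\cal A}(w\rho_Y)$ is convex in $Y$, so the midpoint rule underestimates its integral. All our values of $Y_0$ are below $\eta_0$. In the retained sample each quark is isotropic in the pair frame, so the cut $\eta<4.9$ removes a probability of at most $2e^{2(Y-4.9)}$. Collecting the factors, the cross section for accepted vertices obeys
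\begin{equation}
 \sigma_{\rm vis}\ge\frac{0.91}{2}\,n_1\,\sigma\,B_WB_{\rm had}\,\bar{\cal A}\,,\qquad
 \bar{\cal A}=\frac14\sum_{j=1,3,5,7}{\cal A}\big(w\,\rho_{jY_0/8}\big)-e^{-9.8}\,\frac{e^{2Y_0}-1}{Y_0}\,,
\label{main}
\end{equation}
where $B_{\rm had}=0.67$.

\begin{table}[t]
\begin{ruledtabular}
\begin{tabular}{cccccccc}
$m$ (GeV)&$\sigma$ (fb)&$L$ ($\mu$m)&$B_W$&$Y_0$&$w$&$\bar{\cal A}$ (\%)&$\sigma_{\rm vis}$ (fb)\\ \hline
323&246&562&0.92&1.67&0.88&3.68&4.4\\
431&76.5&411&0.91&1.49&0.84&3.44&1.27\\
538&29.2&325&0.90&1.36&0.80&3.18&0.44\\
646&12.7&267&0.89&1.25&0.76&2.92&0.175\\
754&5.95&227&0.88&1.16&0.72&2.68&0.074\\
862&2.98&196&0.87&1.08&0.69&2.45&0.034\\
969&1.56&172&0.85&1.01&0.65&2.23&0.0158\\
\end{tabular}
\end{ruledtabular}
\caption{Higgsino properties and the lower bound of Eq.~(\ref{main}) for $\tan\beta=10$, $M_2=4$ TeV, $\mu>0$ and $\sqrt s=14$ TeV.}
\label{tab}
\end{table}

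\medskip\noindent{\it LHCb reach.} We normalize to the NLO+NLL cross sections for degenerate higgsinos at 13 TeV~\cite{xsec}. For $m=300,400,\dots,900$ GeV they are 285, 88.7, 33.8, 14.7, 6.90, 3.46 and 1.81 fb. Up to small scaling violations, $\sigma_{14}(14m/13)=(13/14)^2\sigma_{13}(m)$, which explains the masses chosen in Table~\ref{tab}.

As an example, take $m=862$ GeV. The four values of $w\rho_Y$ are 0.0238, 0.0398, 0.0655 and 0.105. They give ${\cal A}=0.0039$, 0.0118, 0.0277 and 0.0562. The subtracted term is 0.0004, so $\bar{\cal A}=0.0245$. This yields ten vertices in 300 fb$^{-1}$.

Interpolating the table with a power law, at least five vertices are expected up to
\begin{equation}
 m=0.37\ {\rm TeV}\ \ (2\ {\rm fb}^{-1})\,,\qquad 0.71\ {\rm TeV}\ \ (50\ {\rm fb}^{-1})\,,\qquad 0.96\ {\rm TeV}\ \ (300\ {\rm fb}^{-1})\,.
\label{reach}
\end{equation}
The first value has the same cuts and luminosity as the 0.25 TeV of Ref.~\cite{LHCb08}. It becomes 0.35 TeV if we remove a QCD factor of 1.3 to match their leading order normalization.

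Heavier gauginos remain accessible even if we count only directly produced LSPs, with $n_1=0.45$. Take $\tan\beta=10$ and $M_2=10$ TeV, so that $m_{\tilde g}\gtrsim20$ TeV. At $m=646$ GeV we find $L=119\ \mu$m, $B_W=0.98$ and $\bar{\cal A}=1.6\%$, which gives eight vertices in 300 fb$^{-1}$. Next take $\tan\beta=5$ and $M_2=15$ TeV, so that $m_{\tilde g}\gtrsim30$ TeV. Both $L$ and $B_W$ now exceed their tabulated values. The rate is therefore at least $0.45/1.75$ of the tabulated one, which gives more than five vertices at $m=754$ GeV. At large $\tan\beta$ the signal fades: for $\tan\beta=40$, $M_2=4$ TeV and $m=500$ GeV, Eq.~(\ref{approx}) gives only $25\ \mu$m.

\medskip\noindent{\it ATLAS and CMS.} For the central detectors we require two hadronic vertices, with all four partons in $|\eta|<2.5$. We use the stricter transverse distance of $100\ \mu$m, as in Ref.~\cite{Properties}. Let $u=\gamma b\sin\theta$, and let $y^*$ be the LSP rapidity in the pair frame, so that $\gamma=\sqrt{1+u^2}\cosh y^*$. Equation~(\ref{prod}) becomes $\gamma^{-n-2}(2-u^2/\gamma^2)\,du^2dy^*$.

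Take $m=862$ GeV and the softest spectrum, $n=6$. The fraction of events above a given $u$ is then $z^3(5+3z)/8$, with $z=1/(1+u^2)$. Thus 36\% of the events have $u>0.6$. In these, both vertices are displaced with probability at least $\exp[-200/(0.6\times196)]=0.18$.

By Eq.~(\ref{rho}), a parton from an LSP of rapidity $y=Y\pm y^*$ falls outside the acceptance with probability at most $2e^{-5}\cosh2y$. We have $\langle\cosh2Y\rangle=1.97$, and $\langle\cosh2y^*\rangle\le1.4$ at any $u$. All four partons are therefore accepted in at least 85\% of the events. Both chains end in $\chi$ with probability at least $n_1-1=0.75$. Each of $W$, $Z$ and $h$ decays into two partons with probability at least 0.67. The product gives more than five events in 100 fb$^{-1}$. The reach is thus at least 0.86 TeV, compared with 0.43 TeV for the bino~\cite{LHC07,Hunt}.

\medskip\noindent{\it Limitations.} The LHCb reach of 0.96 TeV responds to our assumptions as follows.
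\begin{itemize}
\item A narrower plateau, $\kappa=0.5$, lowers it to 0.91 TeV. This change matters more at low mass, and it halves the rate at 323 GeV.
\item A trigger and reconstruction efficiency of 50\% lowers it to 0.86 TeV.
\item With that efficiency and five background events in the full sample, a $5\sigma$ excess needs 16 signal events. The reach is then 0.70 TeV.
\item Raising $\delta_{xy}$ to $100\ \mu$m, at full efficiency, gives 0.64 TeV.
\end{itemize}
Each of these values is above the ATLAS limit of 0.44 TeV. That limit comes from data, however, and ours are projections. The absence of background is an assumption taken over from Ref.~\cite{LHCb08}, and it is harder to meet at high pile--up. The existing LHCb search for lighter particles requires a muon impact parameter above 0.25 mm and still has a heavy flavor background~\cite{LHCb21}. A detector study is needed to establish how much of this a reconstructed $W$ removes.

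Finally, the last term of Eq.~(\ref{lag}) has the form of the coupling of a vector--like $\tau$ doublet. CMS excludes such doublets below 1045 GeV, assuming prompt decays and a Dirac neutral state~\cite{CMS}. Neither assumption holds here, but a reinterpretation of that search may cover part of our region. We have not attempted one.

\bigskip
\noindent{\bf Conclusions:}
\bigskip

In the focus point region of BRpV--mSUGRA at moderate $\tan\beta$, the atmospheric neutrino mass gives the higgsino LSP a decay length of a few hundred microns. Under the selection of Ref.~\cite{LHCb08}, the upgraded LHCb can observe it up to 0.96 TeV, more than twice the present limit on BRpV higgsinos. Up to 0.75 TeV the signal survives in spectra with a 30 TeV gluino. If it is found, the mass and decay length would determine $M_2\tan^2\beta$ through Eq.~(\ref{approx}), although the gauginos are too heavy to be produced at the LHC.

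\end{document}
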